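\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\grade}{grade}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\height}{ht}
\newcommand{\uu}{\mathbf{u}}

\title{Elementary counterexamples to Peskine--Szpiro's dimension and grade conjectures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ma recently disproved the dimension inequality, the strong intersection
conjecture, and the grade conjecture of Peskine--Szpiro. We give a short,
self-contained proof of this theorem, in the same optimal dimensions three and
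four. Each of our counterexamples is the cokernel of the same explicit
$2\times2$ matrix, acting between direct sums of quotients by regular sequences.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Serre \cite{Serre} proved that if two closed subsets of the spectrum of a regular
local ring meet only at the closed point, then their dimensions add up to at most
the dimension of the ring. Peskine--Szpiro \cite{PS73} proposed that the
regularity of the ring could be traded for the finite projective dimension of a
module. The problems they posed in this spirit became part of the homological
conjectures \cite{Hochster}. One of them, the intersection conjecture, is now a
theorem \cite{PS73,Hochster,Roberts}. The following three stood until 2026.

\begin{conjecture}[Peskine--Szpiro]
\label{conj: PS}
For nonzero finitely generated modules $M,N$ over a Noetherian local ring $R$
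with $\pd(M)<\infty$ and $\ell(M\otimes_RN)<\infty$, one has:
\begin{enumerate}
\item[$(i)$] \emph{(dimension inequality)} $\dim(M)+\dim(N)\leq\dim(R)$;
\item[$(ii)$] \emph{(strong intersection conjecture)} $\dim(N)\leq\grade(M)$;
\item[$(iii)$] \emph{(grade conjecture)} $\grade(M)+\dim(M)=\dim(R)$.
\end{enumerate}
\end{conjecture}

Here $\grade(M)$ is the maximal length of an $R$-regular sequence in $\Ann_R(M)$.
The purpose of this paper is to give an elementary proof of the following result.

\begin{theorem}[{Ma \cite[Theorem 2]{Ma}}]
\label{thm: main}
Statements $(i)$ and $(ii)$ of Conjecture~\ref{conj: PS} fail over a
three-dimensional complete Noetherian local ring, and statement $(iii)$ fails
over a four-dimensional one.
\end{theorem}

Our counterexamples can be written down in full. Let $k$ be any field. The rings
are
\[
\frac{k[[x,y,z,w,u]]}{(xw-yz,\,ux,\,uz)}
\qquad\text{and}\qquad
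\frac{k[[x,y,z,w,u,v]]}{(xw-yz,\,ux,\,uz,\,vx,\,vz)},
\]
and over either one the module $M$ is the cokernel of
\begin{equation}
\label{eqn: presentation}
\begin{pmatrix}
y & w-z^2 & 0 & 0 & u+xz & z^2\\
0 & 0 & y-x & w-z-z^2 & z^2 & u+xz
\end{pmatrix}.
\end{equation}
The proof uses only Koszul complexes and basic dimension theory, for which we
refer to \cite{BH}. The one calculation it needs is the injectivity of a
$2\times2$ matrix over a ring with monomial relations.

The closest earlier work, and what we take from it, is as follows.

\begin{enumerate}
\item The two rings are those of Ma \cite{Ma}. So is the idea of passing from
$(i)$ to $(iii)$ by adding the variable $v$ and bounding the grade at the prime
$(y,z,w,u,v)$. Ma's modules are different from ours. They are built from the
module of length $15$ and negative intersection multiplicity due to
Dutta--Hochster--McLaughlin \cite{DHM}, by way of a computation of its Tor
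modules, a lifting argument, and Milnor patching of perfect complexes. We use
none of these ingredients.
\item KC \cite[Section 3.2]{KC} gives a second counterexample to $(i)$ over the
same three-dimensional ring, with the roles of its two components exchanged. It
also rests on the module of \cite{DHM} and on patching. The same paper shows that
$(i)$ can fail over a Gorenstein ring, and that it can fail when both modules
have finite projective dimension.
\item Roberts--Srinivas \cite{RS} and Kurano \cite{Kurano} explain the example of
\cite{DHM} through the $K$-theory of the punctured spectrum. Their point of view
led us to look for a relation among the cycles of complete intersection curves,
although no $K$-theory appears in the proof.
\item The dimensions three and four cannot be lowered for $(i)$ and $(iii)$
respectively \cite[Proposition B.5]{Ma}. See \cite{CN} for positive results on
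$(i)$ over rings of small depth, and \cite{PS74} for the graded case of the
conjecture.
\end{enumerate}

Section~\ref{sec: counterexamples} contains the whole proof. We introduce four
complete intersections in Section~\ref{sec: four} and the map between them in
Section~\ref{sec: map}. The two halves of Theorem~\ref{thm: main} are then read
off in Sections~\ref{sec: dimension} and~\ref{sec: grade}.

\subsection*{AI disclosure}
The construction was found, and this paper was written, by an AI model. No
computer algebra was used.

\section{The counterexamples}
\label{sec: counterexamples}

We begin with the picture behind the construction, which serves only as
motivation. The three-dimensional ring $R$ has two components, the quadric cone
$V(u)$ and the three-space $V(x,z)$. We want a module of finite projective
dimension supported on a curve that meets $V(x,z)$ only at the closed point. A
quotient of $R$ by a regular sequence of length two has finite projective
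dimension, but it always has a branch in $V(x,z)$. The idea is to cancel these
unwanted branches against one another.

Let $U$ be the $u$-axis. On the cone, with coordinates $(x,y,z,w)$, let $X_a$ be
the line $(t,at,0,0)$ and let $Z_b$ be the parabola $(0,0,t,bt+t^2)$. We will
write down four complete intersection curves whose cycles are
\[
X_0+Z_1+U,\qquad X_1+Z_0+U,\qquad 2X_0+Z_0+U,\qquad 2X_1+Z_1+U.
\]
The sum of the last two exceeds the sum of the first two by $X_0+X_1$, and these
two lines meet $V(x,z)$ only at the closed point. So it is enough to embed the
direct sum of the first two coordinate rings in the direct sum of the last two,
and to take the cokernel.

\subsection{Four complete intersections}
\label{sec: four}
We treat both rings at once. Let $\uu$ stand either for the single variable $u$
or for the pair $u,v$, and put
\[
R=\frac{k[[x,y,z,w,\uu]]}{(xw-yz)+(x,z)(\uu)}.
\]
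This ring has the quotients
\[
A=R/(\uu)=\frac{k[[x,y,z,w]]}{(xw-yz)},\qquad
B=R/(x,z)=k[[y,w,\uu]],\qquad
C=R/(x,z,\uu)=k[[y,w]].
\]
Since $xw-yz\in(x,z)$, the ideal defining $R$ equals $(xw-yz,\uu)\cap(x,z)$.
Hence $\Spec(R)=\Spec(A)\cup\Spec(B)$, so that $\dim(R)=\dim(B)$, and there is an
exact sequence
\begin{equation}
\label{eqn: MV}
0\to R\to A\oplus B\to C\to0.
\end{equation}

For $a,b\in\{0,1\}$ consider the ideal
\[
I_{ab}=(y-ax,\ w-bz-z^2)\subseteq R.
\]
Substituting $y=ax$ and $w=bz+z^2$ turns $xw-yz$ into $xz(z+b-a)$, and $z+b-a$ is
a unit when $a\neq b$. Therefore, as $k[[x,z,\uu]]$-algebras,
\[
R/I_{01}\cong R/I_{10}\cong D:=\frac{k[[x,z,\uu]]}{(xz)+(x,z)(\uu)},
\qquad
R/I_{00}\cong R/I_{11}\cong E:=\frac{k[[x,z,\uu]]}{(xz^2)+(x,z)(\uu)}.
\]

\begin{lemma}
\label{lem: koszul}
The Koszul complex on the two generators of $I_{ab}$ is a free resolution of
$R/I_{ab}$ over $R$.
\end{lemma}

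\begin{proof}
The ring $A$ is Cohen--Macaulay of dimension three, and
$A/I_{ab}A=k[[x,z]]/(xz(z+b-a))$ has dimension one. So the two generators form a
regular sequence on $A$. Their images in $B$ and in $C$ are $y,w$, which is again
a regular sequence. Thus their Koszul homology vanishes in positive degrees on
$A\oplus B$ and on $C$. By the long exact sequence attached to \eqref{eqn: MV},
the same is true on $R$.
\end{proof}

\subsection{An injective map}
\label{sec: map}

\begin{lemma}
\label{lem: injective}
The matrix
\[
\varphi=\begin{pmatrix}u+xz&z^2\\ z^2&u+xz\end{pmatrix}
\]
defines an injective $R$-linear map
$R/I_{01}\oplus R/I_{10}\to R/I_{00}\oplus R/I_{11}$.
\end{lemma}

\begin{proof}
In $R/I_{00}\cong E$, the images of $I_{01}$ and $I_{10}$ are $(z)$ and $(x)$
respectively. In $R/I_{11}\cong E$ they are $(x)$ and $(z)$. So the map is well
defined provided that, in $E$, the diagonal entries are killed by $z$ and the
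other two entries are killed by $x$. This holds because $zu=xz^2=0$ in $E$.

Now view $\varphi$ as a map $D^2\to E^2$, and let $f,g\in k[[x,z,\uu]]$ represent
an element of its kernel. Over the three quotients
\[
E/(x,z)=k[[\uu]],\qquad E/(x,\uu)=k[[z]],\qquad E/(z^2,\uu)=k[[x,z]]/(z^2),
\]
the matrix becomes, respectively,
\[
\begin{pmatrix}u&0\\0&u\end{pmatrix},\qquad
\begin{pmatrix}0&z^2\\z^2&0\end{pmatrix},\qquad
\begin{pmatrix}xz&0\\0&xz\end{pmatrix}.
\]
The first two rings are domains, and in the third the annihilator of $xz$ is
$(z)$. It follows that
\[
f,g\in(x,z)\cap(x,\uu)\cap(z,\uu)=(xz)+(x,z)(\uu),
\]
which says that $f$ and $g$ are zero in $D$.
\end{proof}

Let $M=\coker(\varphi)$. This is the module presented by
\eqref{eqn: presentation}.

\begin{corollary}
\label{cor: M}
We have $\pd(M)\leq3$, $\dim(M)=1$, $\grade(M)\leq2$, and
$M\otimes_RB\cong\big(k[[\uu]]/(u)\big)^2$.
\end{corollary}

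\begin{proof}
By Lemmas~\ref{lem: koszul} and~\ref{lem: injective}, $M$ is the cokernel of an
injection between modules of projective dimension at most two. Hence
$\pd(M)\leq3$.

Modulo $(x,z)$, each $R/I_{ab}$ becomes $k[[\uu]]$ and $\varphi$ becomes
multiplication by $u$. This computes $M\otimes_RB$, which is $k^2$ or $k[[v]]^2$
and so has dimension at most one. The module $M\otimes_RA$ also has dimension at
most one, being a quotient of $A/I_{00}A\oplus A/I_{11}A$. Thus $\dim(M)\leq1$.

The prime $Q=(y,z,w,\uu)$ contains $I_{00}$ and both entries in the first row of
$\varphi$. So $M$ surjects onto $R/Q=k[[x]]$, which gives $\dim(M)=1$ and
$\Ann_R(M)\subseteq Q$. In $R_Q$ the element $x$ is a unit, so $\uu=0$ and
$w=yz/x$ there. Hence $QR_Q$ is generated by $y$ and $z$, and
$\grade(M)\leq\height(Q)\leq2$ by Krull's height theorem.
\end{proof}

\subsection{Failure of the dimension inequality}
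\label{sec: dimension}
Take $\uu=u$, so that $\dim(R)=\dim(B)=3$. By Corollary~\ref{cor: M}, the module
$M$ has finite projective dimension and $M\otimes_RB\cong k^2$ has finite length.
However,
\[
\dim(M)+\dim(B)=4>\dim(R)
\qquad\text{and}\qquad
\dim(B)=3>\grade(M).
\]
So $(i)$ and $(ii)$ both fail for $M$ and $N=B$.

\subsection{Failure of the grade conjecture}
\label{sec: grade}
Take $\uu=u,v$, so that $\dim(R)=4$. By Corollary~\ref{cor: M}, the module $M$
has finite projective dimension and
\[
\grade(M)+\dim(M)\leq2+1<\dim(R).
\]
So $(iii)$ fails for $M$ (with $N=k$, say). This completes the proof of
Theorem~\ref{thm: main}.\qed

\begin{remark}
A mapping cone of the Koszul complexes gives a free resolution
\[
0\to R^2\to R^6\to R^6\to R^2\to M\to0.
\]
For comparison, the ranks for the three-dimensional example in \cite{Ma} are
$6,18,18,6$; see \cite[Remark~7]{Ma}. Because the conjecture holds in the graded
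case \cite{PS74}, something in the construction has to be inhomogeneous. Here it
is the term $z^2$ in $I_{ab}$. Without it, Lemma~\ref{lem: koszul} would be false
for $a=b$.
\end{remark}

\begin{remark}
Ma's argument starts from a one-dimensional $A$-module of finite projective
dimension whose intersection multiplicity $\chi(-,C)$ over $A$ is zero, and
obtains it from \cite{DHM}. Our construction produces such a module directly. The
last two quotients in the proof of Lemma~\ref{lem: injective} show that
$\varphi\otimes_RA$ is injective. Each $A/I_{ab}A$ has finite projective
dimension over $A$ and $\chi(A/I_{ab}A,C)=1$. So the one-dimensional module
$M\otimes_RA$ has finite projective dimension over $A$, and
$\chi(M\otimes_RA,C)=2-2=0$.
\end{remark}

\end{document}
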